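\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\rk}{rk}

\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
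\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Coherent sheaves on non-generic compact tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Verbitsky proved that generic compact complex tori of a given dimension $n>2$ have equivalent categories of coherent sheaves. We extend this theorem to tori with non-zero N\'eron--Severi group, with subtori, and with algebraic factors. Genericity is replaced by a condition on the non-algebraic simple factors, which is automatic for factors of dimension 3. For simple non-algebraic tori satisfying it, we find a complete invariant of the category, and this invariant takes only countably many values. For tori which need not be simple, we obtain equivalences of tensor categories along the orbits of an explicit subgroup of the Hodge group.
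\end{quote}

{\small\tableofcontents}

\section{Introduction}

A projective manifold $X$ is determined by its abelian category of coherent sheaves $\Coh(X)$ (\cite{Ga}). For K\"ahler manifolds this is false. Call a compact complex torus of dimension $n\geq 3$ {\bf generic} if it is simple and has no non-zero Hodge classes in $H^2$ and $H^4$. Verbitsky \cite{V2} proved that all generic tori of dimension $n$ have equivalent categories of coherent sheaves. He had treated K3 surfaces and even-dimensional tori earlier, in \cite{V1}. His equivalences are obtained by moving sheaves along twistor families. The argument uses two features of a generic torus: its proper subvarieties are finite, and its vector bundles are iterated extensions of flat line bundles (see also \cite{Vo}, \cite{Me}).

Here we consider tori which have neither feature. Only the following part of the genericity assumption is kept.

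\begin{definition}
A non-zero torsion-free sheaf $E$ is {\bf irreducible} if it has no subsheaf of rank strictly between $0$ and $\rk E$. A compact complex torus is {\bf tame} if each of its non-algebraic simple subquotients $C$ has dimension $\geq 3$, and every irreducible reflexive sheaf on $C$ is a bundle with a projectively flat Hermitian metric.
\end{definition}

Proposition \ref{criterion} gives a criterion for tameness in terms of Hodge classes. In particular, a torus is tame if each of its simple subquotients is algebraic, or 3-dimensional, or generic.

All categories and functors below are $\C$-linear. Write $T=V/\Lambda$, with $\dim_\C T=n$. A class $\mu\in\NS(T)_\Q$ is a rational alternating form on $\Lambda$, and also a Hermitian form on $V$. Its {\bf index} is the number of negative eigenvalues of the latter. Put
\[
r(\mu):=\big[\Lambda:\{x\in\Lambda\ |\ \mu(x,\Lambda)\subset\Z\}\big]^{1/2}.
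\]

\begin{definition}
The {\bf weighted quiver} $\mathsf Q(T)$ has $\NS(T)_\Q\times\R$ as its set of vertices. The weight of $(\mu,a)$ is $r(\mu)$. The number of arrows from $(\mu,a)$ to $(\nu,b)$ is
\[
\frac{r(\mu)r(\nu)}{n!}\left|\int_T(\nu-\mu)^n\right|
\]
if $\nu-\mu$ has index one, and zero otherwise.
\end{definition}

Our first result is a classification.

\begin{theorem}\label{A}
Let $T$, $T'$ be simple non-algebraic tame tori. Then $\Coh(T)\cong\Coh(T')$ if and only if $\dim T=\dim T'$ and $\mathsf Q(T)\cong\mathsf Q(T')$. Up to equivalence, only countably many categories arise from such tori.
\end{theorem}

The theorem of \cite{V2} is contained in the case $\NS(T)=0$. Theorem \ref{A} also covers every simple non-algebraic torus of dimension 3. For another example, take very general tori of dimension $n\geq 4$ carrying a unimodular class of index $q$, where $0<q<n$. They give exactly two categories, according to whether $q\in\{1,n-1\}$ or not, and neither is the category of a generic torus. We prove Theorem \ref{A} in Section \ref{quiver}.

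\medskip

The second result applies to tori which need not be simple, and it takes the tensor product into account. By a {\bf tensor equivalence} we mean an equivalence of symmetric monoidal categories. Fix a real torus $V/\Lambda$, and let $T_J$ be the complex torus given by a complex structure $J$ on $V$. The {\bf Hodge group} $\Hg(J)$ is the smallest $\Q$-subgroup of $GL(V)$ whose real points contain the circle $e^{tJ}$. Let $\Hg^+(J)$ be the smallest $\Q$-subgroup whose real points contain all unipotent elements of $\Hg(J)(\R)$ commuting with $J$.

\begin{theorem}\label{B}
Let $T_J$, $T_{J'}$ be tame tori with $\Hg^+(J)=\Hg^+(J')$. Assume that $J'=gJg^{-1}$, with $g$ in the identity component of $\Hg^+(J)(\R)$. Then $\Coh(T_J)$ and $\Coh(T_{J'})$ are tensor equivalent.
\end{theorem}

The equality $\Hg^+(J)=\Hg^+(J')$ holds for almost all $g$ (Remark \ref{almostall}). Theorem \ref{B} follows from a more general statement, Theorem \ref{general}, which also gives the following examples.

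\begin{corollary}\label{C}
In each of the following collections, all tori have tensor equivalent categories of coherent sheaves.
\begin{description}
\item[(i)] Simple tame tori of a given dimension with $\NS(T)=0$. This includes the generic tori.
\item[(ii)] The products $T^a\times\hat T^b\times A$. Here $a$, $b$ and an abelian variety $A$ are fixed, $T$ is any torus of a given dimension $n\geq 3$ with Hodge group $SL(V)$, and $\hat T$ is its dual.
\item[(iii)] The non-algebraic extensions $0\to A\to T\to B\to 0$. Here $A$, $B$ are fixed abelian varieties for which the Hodge structure $H^1(A,\Q)\otimes H^1(B,\Q)$ is irreducible.
\end{description}
\end{corollary}

Twistor spaces are not used. The proof of Theorem \ref{B} combines two ideas. The first is due to Verbitsky \cite{V3}: by Ratner's theorem, an arithmetic group has dense orbits in the space of complex structures, and this forces semicontinuous invariants to be constant on such orbits. The second comes from the model theory of compact complex spaces, developed by Zilber, Pillay and Moosa (see \cite{MP}, \cite{Mo}): analytically constructible sets admit elimination of quantifiers and have a saturation property. We show that every first-order statement about $\Coh(T_J)$ defines a constructible invariant set of complex structures $J$. A back-and-forth argument then produces the equivalence, which is far from canonical. No knowledge of model theory is assumed.

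Two limitations should be stated. Tameness cannot be dropped from Theorem \ref{A} (Remark \ref{markman}), and we do not know whether it can be dropped from Theorem \ref{B}. Also, one may expect that arbitrary tori with prescribed algebraic simple factors give only countably many categories. For non-simple tori we do not prove this: Theorem \ref{B} deals only with the directions given by $\Hg^+(J)$.

\section{Vector bundles on simple tori}

In this section and the next, $T$ is a simple non-algebraic torus of dimension $n\geq 3$. Its proper subvarieties are finite. Indeed, by \cite[Theorem 10.9]{Ue}, a proper irreducible subvariety of positive dimension would be of general type, and the torus it generates would be algebraic. A non-zero class in $\NS(T)_\Q$ is non-degenerate, because its kernel defines a subtorus. It is indefinite, because $T$ is not algebraic.

\subsection{Hodge classes}

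\begin{lemma}\label{index}
If $\mu,\nu\in\NS(T)_\Q$ have index one, then so does $\mu+\nu$.
\end{lemma}

\pf Since $n\geq 3$, we have $\mu+\nu\neq 0$. The form $\mu\oplus\nu$ on $T\times T$ has index two, and its restriction to the diagonal is the non-degenerate form $\mu+\nu$. The orthogonal complement of the diagonal is therefore a subtorus isogenous to $T$, on which $\mu\oplus\nu$ is again non-degenerate. Both restrictions are indefinite, and their indices add up to two. \epf

\begin{proposition}\label{criterion}
Assume that no rational $(2,2)$-class $c$ on $T$ satisfies $\int c\wedge\omega^{n-2}>0$ for all K\"ahler classes $\omega$. Then $T$ is tame. The assumption holds if $n=3$. It also holds if all rational $(2,2)$-classes are multiples of $\eta^2$, for some $\eta\in\NS(T)$.
\end{proposition}

\pf We argue as in \cite{Vo}. An irreducible reflexive sheaf $E$ of rank $r$ is stable for every $\omega$. By \cite{BS}, we have $\int(2rc_2(E)-(r-1)c_1(E)^2)\wedge\omega^{n-2}\geq 0$, with equality only if $E$ is a projectively flat Hermitian bundle. By assumption, equality holds for some $\omega$.

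For $n=3$, Poincar\'e duality identifies $c$ with a class in $\NS(\hat T)_\Q$. Positivity against all $\omega$ would make this class non-zero and semidefinite. This is impossible, since $\hat T$ is simple and non-algebraic.

Finally, let $\eta\neq 0$. The integral of $\eta^2\wedge\omega^{n-2}$ is a positive multiple of $\sum_{i<j}\lambda_i\lambda_j$, where $\lambda_i$ are the eigenvalues of $\eta$ relative to $\omega$. We can choose $\omega$ so that any two of them dominate the rest. Hence the sum takes both signs. \epf

\subsection{Irreducible bundles}

From now until the end of Section \ref{quiver}, $T$ is tame. The {\bf slope} of a bundle $E$ is the class $c_1(E)/\rk E\in\NS(T)_\Q$. We write $\cont$ for the cardinality of the continuum, and $[N]$ for multiplication by $N$ on a torus. The next statement is parallel to Mukai's theory of semi-homogeneous bundles \cite{Mu}.

\begin{proposition}\label{irred}
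For each $\mu\in\NS(T)_\Q$ there are exactly $\cont$ irreducible bundles of slope $\mu$, all of rank $r(\mu)$. Let $E$, $E'$ be irreducible bundles of slopes $\mu$, $\nu$.
\begin{description}
\item[(i)] If $N^2\mu$ is integral, then $[N]^*E$ is a direct sum of line bundles of class $N^2\mu$.
\item[(ii)] We have $\Ext^*(E,E)=H^*(\calo_T)$. If $\mu=\nu$ and $E\not\cong E'$, then $\Ext^*(E,E')=0$.
\item[(iii)] If $\mu\neq\nu$, then $\Ext^q(E,E')=0$ unless $q$ is the index of $\nu-\mu$. In that degree its dimension is $r(\mu)r(\nu)\left|\int(\nu-\mu)^n\right|/n!$.
\end{description}
\end{proposition}

\pf A projectively flat Hermitian bundle of slope zero becomes flat after a conformal change of metric. Since $\Lambda$ is abelian, it is a sum of flat line bundles. Applied to a twist of $[N]^*E$, this gives (i).

The holonomy of $E$ is an irreducible projective unitary representation of $\Lambda$ with commutator pairing $e^{\pm2\pi\sqrt{-1}\mu}$. The square of the dimension of such a representation is the index of the kernel of this pairing. Thus $\rk E=r(\mu)$.

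The cohomology of a non-degenerate line bundle on a torus is concentrated in the degree equal to its index (\cite[Chapter 3]{BL}). Since $[N]^*$ is injective on cohomology, (iii) follows from (i) and the Riemann--Roch formula.

As $T$ has no divisors, a non-zero map between irreducible bundles is an isomorphism. If $\mu=\nu$, then $E^*\otimes E'$ is a sum of flat line bundles, among which $\calo_T$ occurs $\dim\Hom(E,E')$ times. This gives (ii). It also shows that $E'\cong E\otimes\alpha$ for some $\alpha\in\Pic^0(T)$. An isomorphism $E\otimes\alpha\cong E$ forces $\alpha^{\rk E}$ to be trivial. So there are $\cont$ irreducible bundles of slope $\mu$, provided there is one.

To find one, take a line bundle $L$ of class $N^2\mu$ and a saturated irreducible subsheaf $E\subset[N]_*L$. Then $[N]^*E$ embeds in a sum of translates of $L$. Line bundles of non-zero class have no sections, so by (i) the slope of $E$ is $\mu$. \epf

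\subsection{Reflexive sheaves}

\begin{proposition}\label{reflexive}
All reflexive sheaves on $T$ are bundles. They form an abelian subcategory $\Bun(T)\subset\Coh(T)$ of finite length, whose simple objects are the irreducible bundles.
\end{proposition}

\pf The first statement is proved as in \cite{V2}, by induction on the rank. Let $E$ be reflexive, $E_1\subset E$ a saturated irreducible subsheaf, and $F=E/E_1$. Then $E_1$ and $F^{**}$ are bundles. The sheaf $F^{**}/F$ has finite length and $n\geq 3$, so $\Ext^2(F^{**}/F,E_1)=0$. Hence $E$ is induced from an extension $E'$ of $F^{**}$ by $E_1$. The map of reflexive sheaves $E\to E'$ is an isomorphism outside a finite set, and therefore everywhere.

A saturated subsheaf $K$ of a bundle $E$ is reflexive, hence a bundle. The quotient $E/K$ then has depth $\geq n-1\geq 2$ at each point and is locally free outside a finite set. So it is reflexive, and is a bundle too. It follows that the kernel and the image of a map of bundles are bundles. The image agrees with its saturation outside a finite set, hence is saturated, and the cokernel is a bundle as well. \epf

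\section{The quiver of a simple torus}\label{quiver}

\subsection{Bundles as representations}

Add $n$ loops at each vertex of $\mathsf Q(T)$. Let $\Rep$ be the category of nilpotent representations $M=\bigoplus M_i$ of the resulting quiver, of finite total dimension, in which the loops at each vertex commute with one another. No other relations are imposed. By Proposition \ref{irred}, we may label the irreducible bundles $E_i$ by the vertices $i$, compatibly with slopes.

\begin{proposition}\label{rep}
There is an equivalence $\Bun(T)\cong\Rep$ taking $E_i$ to the one-dimensional representation $S_i$ at the vertex $i$.
\end{proposition}

\pf Consider the differential graded category with objects $E_i$ and with Dolbeault complexes as morphisms. By Proposition \ref{reflexive}, a bundle on $T$ is a sum of some $E_i$ with holomorphic structure $\bar\partial+\delta$, where $\delta$ is strictly triangular. In other words, $\Bun(T)$ is the degree zero cohomology of the category of twisted complexes built from the $E_i$ without shifts.

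The latter is unchanged when we pass to a quasi-isomorphic $A_\infty$-category (\cite[Section 7]{Ke}). We use the minimal model on harmonic forms (\cite{Mer}). It is strictly unital. Its product $m_k$ is a sum over binary trees, with wedge products at the vertices and $\bar\partial^*G$ on the internal edges, $G$ being the Green operator.

A twisted complex is now a space $M=\bigoplus M_i$ with a strictly triangular element
\[
\delta\in\bigoplus_{i,j}\Hom(M_i,M_j)\otimes\Ext^1(E_i,E_j),
\qquad \sum_{k\geq 2}\pm m_k(\delta,\dots,\delta)=0.
\]
By Proposition \ref{irred}, a strictly triangular $\delta$ is a nilpotent representation of our quiver with loops. The degree zero part of the minimal model is spanned by strict units, and there is nothing in negative degrees. So the morphisms of twisted complexes are the morphisms of representations.

It remains to compute $m_k$ along a path of arrows from $i$ to $j$. If the path contains an arrow which is not a loop, the difference of the slopes of $E_j$ and $E_i$ is a non-empty sum of classes of index one. By Lemma \ref{index} it has index one. Then $\Ext^2(E_i,E_j)=0$, and $m_k$ vanishes on this path.

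Otherwise the path consists of loops at $i$. These are represented by constant scalar $(0,1)$-forms, whose products are harmonic. So $m_2$ is the wedge product and $m_k=0$ for $k>2$. The equation on $\delta$ therefore says exactly that the loops commute. \epf

\subsection{Singularities of coherent sheaves}

Let $R=\C[[z_1,\dots,z_n]]$.

\begin{lemma}\label{fibre}
Let $\Phi$ be an exact functor from $\Rep$ to free $R$-modules of finite rank, and let $r_i=\rk\Phi(S_i)$. Then $\Phi$ is isomorphic to the functor $M\mapsto\bigoplus_iM_i\otimes_\C R^{r_i}$.
\end{lemma}

\pf Fix $i$. The pairs $(M,m)$ in which $m\in M_i$ generates $M$ form a directed inverse system with surjective transition maps. This system pro-represents the functor $M\mapsto M_i$. Hence $\varprojlim\Phi(M)$ is the module of natural transformations from this functor to $\Phi$.

Finitely generated $R$-modules are linearly compact, so the map $\varprojlim\Phi(M)\to\Phi(S_i)$ is surjective. Lifting a basis of $\Phi(S_i)$ for each $i$, we get a natural map $\bigoplus M_i\otimes R^{r_i}\to\Phi(M)$. It is an isomorphism for simple $M$. By induction on the length, it is an isomorphism for all $M$. \epf

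\noindent{\bf Proof of Theorem \ref{A}:} Consider the category of collections $(E,F_x,\iota_x)_{x\in T}$ of the following kind. The object $E$ is a bundle, and $F_x$ is a finitely generated $\calo_x$-module. The map $\iota_x:F_x\to E_x$ has kernel and cokernel of finite length, and is invertible for all but finitely many $x$. By Proposition \ref{reflexive}, sending a sheaf $F$ to $F^{**}$ and the stalks of $F\to F^{**}$ identifies $\Coh(T)$ with this category.

We may replace each $\calo_x$ by its completion. Indeed, completion does not change submodules of finite colength in $E_x$, nor their extensions by modules of finite length. It does not change morphisms of collections either, because $\Hom(F_x,F'_x)\to\Hom(E_x,E'_x)$ has kernel and cokernel of finite length.

Identify each completed local ring with $R$, and $\Bun(T)$ with $\Rep$. By Lemma \ref{fibre}, the functor $E\mapsto\hat E_x$ becomes $M\mapsto\bigoplus M_i\otimes R^{r_i}$, where $r_i$ is the weight of the vertex $i$. We have now described $\Coh(T)$ in terms of $n$, $\mathsf Q(T)$, and an abstract set of points of cardinality $\cont$. This proves sufficiency.

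Conversely, the simple objects of $\Coh(T)$ are the skyscraper sheaves $\C_x$, and $n=\dim\Ext^1(\C_x,\C_x)$. The bundles are the objects $E$ with $\Hom(\C_x,E)=\Ext^1(\C_x,E)=0$ for all $x$, and $\rk E=\dim\Hom(E,\C_x)$. An equivalence thus preserves irreducible bundles, their ranks, and the groups $\Ext^1$ between them. By Proposition \ref{irred}, it induces an isomorphism of weighted quivers.

Finally, $\mathsf Q(T)$ is determined by the subspace $\NS(T)_\Q\subset H^2(T,\Q)$, the lattice $\Lambda$, and the set of classes of index one. The index is constant on each of the finitely many components of $\{\mu\in\NS(T)_\R\ |\ \mu^n\neq 0\}$. So there are only countably many possibilities. \epf

\begin{remark}\label{markman}
Markman \cite{Ma} constructed coherent sheaves with $c_2\neq0$ on a 5-dimensional family of 4-dimensional tori. The Hodge group of a very general member is a form of $Spin(7)$ in its spin representation. This torus is therefore simple, with $\NS=0$, and has the same quiver as a generic torus. However, it carries an irreducible sheaf $E$ of rank $>1$, since otherwise all its sheaves would have $c_2=0$. Such an $E$ is simple modulo objects of finite length, and $\dim\Hom(E,\C_x)>1$ for all $x$. A generic torus has no object with these properties.
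\end{remark}

\section{Families with dense orbits}

In this section $\cc X\to D$ is any smooth proper family of connected complex manifolds $X_s$, with compatible holomorphic actions of a group $\Gamma$ on $\cc X$ and $D$. All parameter spaces, including $D$, are reduced and finite-dimensional. Given $B\to D$, we write $\cc X_B$ for the induced family.

A subset of a complex space is {\bf constructible} if it is locally a finite Boolean combination of closed analytic subsets. We use the following standard facts (\cite{Lo}). The closure of a constructible set is analytic, and the set contains a dense open part of its closure. The image of a constructible set under a proper map is constructible. A constructible subset of $\PP^m$ is constructible in the algebraic sense.

\subsection{Compact classes of sheaves}

\begin{definition}
A {\bf catalogue} over $B\to D$ consists of a proper map $B'\to B$, a constructible set $C\subset B'$, and a coherent sheaf $\cc F$ on $\cc X_{B'}$. Over $b\in B$ it {\bf lists} the restrictions $\cc F_c$, for $c\in C$ lying above $b$.

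A {\bf class} $\cc K$ assigns to each $s\in D$ a set $\cc K_s$ of isomorphism classes of coherent sheaves on $X_s$. It is {\bf elementary} if it is $\Gamma$-invariant and $\cc K_s=\bigcup_{q\in Q}\cc K_{s,q}$, where $Q$ is a compact complex space, and the sets $\cc K_{s,q}$ are listed by a catalogue locally on $D\times Q$.

From two classes $\cc K$, $\cc K'$ we can form three new ones: all kernels of maps $F\to F'$, all their cokernels, and all extensions of $F$ by $F'$, for $F\in\cc K_s$ and $F'\in\cc K'_s$. A class is {\bf compact} if it is obtained from elementary classes by finitely many such operations.
\end{definition}

\begin{theorem}\label{transfer}
Let $s,s'\in D$ be points, neither of which lies in a proper $\Gamma$-invariant closed analytic subset. Assume that countably many compact classes together contain all coherent sheaves on $X_s$ and on $X_{s'}$. Then $\Coh(X_s)$ and $\Coh(X_{s'})$ are tensor equivalent.
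\end{theorem}

We prove this theorem in Subsection \ref{backforth}. Two lemmas are needed first.

\begin{lemma}\label{strata}
Let $\cc F$, $\cc G$ be coherent sheaves on $\cc X_B$. The following holds locally on $B$.
\begin{description}
\item[(i)] There are finitely many closed analytic subsets $B_\alpha\subset B$, with maps $\psi_{\alpha1},\dots,\psi_{\alpha r}:\cc F\to\cc G$ defined over $B_\alpha$, such that each $\Hom(\cc F_b,\cc G_b)$ is spanned by the $\psi_{\alpha j}(b)$ for some $B_\alpha\ni b$.
\item[(ii)] For $\psi:\cc F\to\cc G$, the set $\{b\ |\ \psi(b)=0\}$ is constructible.
\item[(iii)] The kernels of all maps $\cc F_b\to\cc G_b$ are listed by a catalogue. So are the cokernels, and so are the extensions of $\cc F_b$ by $\cc G_b$.
\item[(iv)] Let $\rho:\cc Y\to\cc X_B$ be proper, $\cc L$ a coherent sheaf on $\cc Y$, and $C\subset B$ constructible. The sheaves $\rho_{b*}\cc L_b$, $b\in C$, are listed by a catalogue, which exists globally on $B$.
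\end{description}
\end{lemma}

\pf By generic flatness (\cite{Fr}), given finitely many coherent sheaves on spaces proper over $B$, there is a nowhere dense closed analytic subset $B_1\subset B$ outside which $B$ is smooth and these sheaves are flat over $B$. Apply this to $\cc F$, $\cc G$, $\cc L$, the cokernel of $\psi$, the relative Ext sheaves of $\cc F$ and $\cc G$ in degrees $\leq 2\dim X_s$, and the sheaves $R^i\rho_*\cc L$. All of them are coherent by Grauert's theorem.

Over $B\setminus B_1$, the kernel and the image of $\psi$, the relative Ext sheaves and $\rho_*\cc L$ commute with restriction to fibres. Restrict the original data to $B_1$ and repeat. By induction on dimension we obtain (i) and (iv), and a catalogue of the kernels of the maps $\psi(b)$. We also obtain (ii), because outside $B_1$ the set where $\psi(b)\neq0$ is the projection of the support of $\operatorname{im}\psi$.

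For kernels and cokernels in (iii), apply this to the map $\sum_{j\geq1}z_j\psi_{\alpha j}:\cc F\to\cc G(1)$ over $B_\alpha\times\PP^r$, where $z_0,\dots,z_r$ are homogeneous coordinates. For extensions, take local generators $\xi_j$ of the relative $\Ext^1$. The class $\sum_{j\geq 1}z_j\xi_j$ defines an extension of $\cc F$ by $\cc G(1)$ over $B\times\PP^r$. Over $B\setminus B_1$ it lists the required sheaves, and over $B_1$ we use induction. \epf

\begin{lemma}\label{saturation}
Consider fewer than $\cont$ constructible subsets of a compact complex space. If any finite number of them have a common point, then all of them do.
\end{lemma}

\pf We may assume that the collection is closed under finite intersections. Let $Y$ be a minimal closed analytic subset meeting every member. Then $Y$ is irreducible. For each member $C$, the closure of $C\cap Y$ also meets every member, so it equals $Y$. Hence $Y\setminus C$ lies in a nowhere dense closed analytic subset of $Y$.

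It remains to see that a ball is not covered by fewer than $\cont$ proper closed analytic subsets. Each of them contains at most countably many slices $\{z_1=\mathrm{const}\}$. Choose a slice contained in none of them, and use induction on dimension. \epf

\subsection{Constructible properties}

A {\bf word} is a finite sequence of coherent sheaves, standing for their tensor product. The empty word stands for $\calo$, so its endomorphisms are complex numbers. A {\bf diagram} on $X_s$ consists of finitely many coherent sheaves and finitely many morphisms between words in these sheaves.

A {\bf family of diagrams} over $B\to D$ is the same kind of data on $\cc X_B$, except that each morphism is given as a fraction $\psi/t$ with $t\in\calo(B)$. It defines a diagram at each point of $B$ where the denominators do not vanish.

Consider a property of diagrams of a given shape, invariant under isomorphisms of diagrams. We call it {\bf constructible} if, in every family, the points where the diagram is defined and has this property form a constructible subset of $B$. This condition is local on $B$.

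Call a quantifier ``there exists $y$'' {\bf good} if it satisfies two conditions.
\begin{description}
\item[(a)] It takes constructible properties to constructible properties.
\item[(b)] Consider fewer than $\cont$ conditions $\Pi_i(a_i,y)$, with $\Pi_i$ constructible and $a_i$ diagrams on one fibre $X_s$. If every finite subsystem has a solution $y$, then the whole system has one.
\end{description}

\begin{lemma}\label{good}
The quantifier over morphisms between two given words is good. The quantifier over sheaves in a given compact class is good.
\end{lemma}

\pf By Lemma \ref{strata} (i), the morphisms are parametrized, locally on $B$, by the fractions $\sum z_j\psi_{\alpha j}/z_0$ over the spaces $B_\alpha\times\PP^r$. A constructible property defines constructible subsets of these spaces, and their projections to $B$ are constructible. This is (a). Condition (b) is Lemma \ref{saturation} for the projective completion of the space of morphisms.

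The same argument, with a catalogue in place of $B_\alpha\times\PP^r$, shows that the quantifiers over kernels, cokernels and extensions of two given sheaves are good.

Now let $\cc K$ be elementary, and take a family of diagrams over $B$. The set of $(b,q)\in B\times Q$ for which some sheaf in $\cc K_{s(b),q}$ has a given constructible property is constructible, since this can be checked locally using a catalogue. Projecting to $B$, we get (a). For (b), close the system under finite conjunctions. By Lemma \ref{saturation} for $Q$, there is a point $q$ such that each condition has a solution in $\cc K_{s,q}$. Then apply Lemma \ref{saturation} to the fibre of a catalogue over $(s,q)$.

Finally, a succession of good quantifiers is good. Condition (a) is clear. For (b), we again close the system under finite conjunctions and choose the variables one at a time. This covers all compact classes. \epf

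\subsection{The back-and-forth construction}\label{backforth}

We prove Theorem \ref{transfer}. An {\bf atomic formula} is an equality of two morphisms. Each side is built from the morphisms of a diagram, identities and permutations of factors, by addition, subtraction, composition and tensor product. Atomic formulas are constructible: clear the denominators and use Lemma \ref{strata} (ii).

A {\bf formula} is obtained from atomic ones by Boolean operations, quantifiers over morphisms, and quantifiers over the given compact classes. There are countably many formulas. By Lemma \ref{good}, all of them are constructible.

Let $a$ be a possibly infinite collection of sheaves on $X_s$ and of morphisms between words in them. Let $a'$ be a collection of the same shape on $X_{s'}$. We say that $a$ and $a'$ {\bf match} if
\[
\Pi(a,z)\Longleftrightarrow\Pi(a',z)
\]
for every formula $\Pi$ and every tuple of complex numbers $z$. Each such condition involves only finitely many members of the collections.

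{\bf Step 1:} The empty collections match. Indeed, for fixed $z$, the points of $D$ at which $\Pi(z)$ holds form a constructible $\Gamma$-invariant set. If it contained exactly one of $s$, $s'$, then both this set and its complement would be dense in $D$. This is impossible.

{\bf Step 2:} Suppose that $a$ and $a'$ match and have fewer than $\cont$ members. Let $b$ be a sheaf on $X_s$, or a morphism between words in $a$. We claim that $(a,b)$ matches $(a',b')$ for some $b'$.

For each formula $\Pi$, the set $\{z\in\C^m\ |\ \Pi(a,b,z)\}$ is constructible in $\PP^m$. So it is defined by a condition $\theta(z,w)$, where $\theta$ is a Boolean combination of polynomial equations over $\Z$, and $w$ is a tuple of complex numbers. Consider the formula
\[
\Pi^\sharp(a,y,w):\qquad \text{for all } z,\quad \Pi(a,y,z)\Longleftrightarrow\theta(z,w).
\]
Let $y$ range over one of the given compact classes which contains $b$, or over the appropriate space of morphisms. Any finite set of the conditions $\Pi^\sharp(a,y,w)$ has the solution $y=b$. The existence of a solution is expressed by a formula in $a$ and the numbers $w$. Hence the corresponding finite set of conditions $\Pi^\sharp(a',y,w)$ has a solution too.

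There are fewer than $\cont$ conditions in all. By Lemma \ref{good} they have a common solution $b'$, and this proves the claim. The same holds with $s$ and $s'$ exchanged.

{\bf Step 3:} Choose representatives for the isomorphism classes of coherent sheaves on $X_s$ and on $X_{s'}$. On each side there are at most $\cont$ representatives and $\cont$ morphisms between words in them. We apply Step 2 alternately on the two sides, by transfinite induction of length $\cont$. We use only the chosen representatives, and before adding a morphism we add the finitely many sheaves it involves.

The result is a pair of matching collections which contain all representatives and all morphisms. Isomorphism of sheaves and equality of morphisms are expressed by formulas. So we obtain bijections between the words on the two sides, and between their morphisms. These bijections preserve atomic formulas and fix all complex numbers. They therefore define a $\C$-linear isomorphism of the symmetric monoidal categories of words. These categories are tensor equivalent to $\Coh(X_s)$ and $\Coh(X_{s'})$. Theorem \ref{transfer} is proved. \epf

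\section{Generators for sheaves on a tame torus}

\subsection{Standard spaces}

\begin{definition}
Let $K\subset S\subset T$ be subtori such that $A=S/K$ is algebraic. Let $P$ be a connected projective manifold, and $P\to A$ a map which is generically finite onto its image. We call $Z=S\times_AP$ a {\bf standard space}. A {\bf standard map} is a map $\rho:Z\to T$ of the form $\rho(x,p)=t+Nx$, with $t\in T$ and $N\geq1$.
\end{definition}

Topologically, $Z$ is the product $K\times P$. A component of the pullback of $Z$ under $[N]:S\to S$ is again standard. By a {\bf cover} we mean a generically finite surjection of irreducible compact complex spaces.

\begin{lemma}\label{standard}
Let $Y\to T$ be a finite map, with $Y$ normal and irreducible. There is a cover $Z\to Y$ whose composition with $Y\to T$ is a standard map.
\end{lemma}

\pf We use Kawamata's structure theorem \cite[Theorems 13 and 23]{Ka}. It implies that, after $Y$ is replaced by an \'etale cover, there is a subtorus $K$ with the following property. In the Stein factorization $Y\to W\to T/K$, the space $W$ is projective, and a general fibre of $Y\to W$ is an \'etale cover of a coset of $K$. Let $N$ be the degree of this cover.

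After a translation, the image of $Y$ contains $0$. Let $S$ be the subtorus it generates. Then $A=S/K$ is generated by the image of $W$, so it is algebraic.

Let $Y'$ be a component of the pullback of $Y$ under $[N]:S\to S$, and $Y'\to W'\to A$ the Stein factorization. A general fibre of $Y'\to W'$ now maps isomorphically onto a coset of $K$. The map $Y'\to S\times_AW'$ is thus finite and bimeromorphic. Its target is normal, so it is an isomorphism. Take for $P$ a projective resolution of $W'$. \epf

\subsection{Quotients of rank one}

The next proposition is a form of the spectral cover construction.

\begin{proposition}\label{rankone}
Let $T$ be tame. Let $Y$ be an irreducible compact space with a map to $T$ which is generically finite onto its image. Then any coherent sheaf $E$ of positive rank on $Y$ acquires a quotient of rank one on some cover of $Y$.
\end{proposition}

\pf We use induction on $\dim Y$, for all tame tori at once. The statement is bimeromorphically invariant. By Stein factorization and Lemma \ref{standard}, we may assume that $Y=Z=S\times_AP$ is standard. We may also assume that $E$ is torsion-free.

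If $K=0$, then $Z$ is projective and the statement is clear. Otherwise choose a simple subtorus $C\subset K$. The quotient $Z_1=Z/C$ is a standard space for the tame torus $T/C$. Write $E_y$ for the restriction of $E$ to the fibre over $y\in Z_1$. For $\eta\in\NS(C)$, the line bundles of class $\eta$ on these fibres are parametrized by a compact manifold $\Pic^\eta(Z/Z_1)$.

\medskip

{\bf Step 1:} After passing to an \'etale cover of $Z$, we find $\eta$ and a subvariety $Y'\subset\Pic^\eta(Z/Z_1)$ which is a cover of $Z_1$, such that $\Hom(E_y,L)\neq0$ for general $(y,L)\in Y'$. The set of all pairs with $\Hom(E_y,L)\neq0$ is constructible, by Lemma \ref{strata}. If it is finite and non-empty over a general $y$, a component of its closure can serve as $Y'$. There are three cases.

{\it The torus $C$ is not algebraic.} For general $y$, the bundle $E_y^{**}$ has an irreducible quotient of rank at most $\rk E$. By Proposition \ref{irred} (i), its pullback under $[N]$, with $N=(\rk E)!$, is a sum of line bundles. Replace $Z$ by a component of its pullback under $[N]$. Now a general $E_y$ has a non-zero map to a line bundle $L$. There are only finitely many such $L$, since they are composition factors of $E_y^{**}$ in $\Bun(C)$. As $\NS(C)$ is countable, one class $\eta$ occurs for general $y$.

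{\it The torus $C$ is algebraic, and some divisor $\Delta\subset Z$ dominates $Z_1$.} Since $C$ is simple, $\calo(\Delta)$ is relatively ample. Take for $Y'$ the section defined by $\calo(k\Delta)$, with $k\gg0$.

{\it The torus $C$ is algebraic, and no divisor dominates $Z_1$.} Then all meromorphic functions on $Z$ are $C$-invariant. Pull $E$ back by the action map $C\times Z\to Z$. This gives a family of sheaves $E^z$ on $C$, parametrized by $z\in Z$. Twist it by a sufficiently ample line bundle $M$ on $C$, and let $\cc V$ be the direct image on $Z$, of rank $m$.

For general $z$, a basis of the fibre of $\cc V$ presents $E^z\otimes M$ as a quotient of $\calo_C^m$. We get a $GL(m)$-equivariant meromorphic map from the compactified frame bundle of $\cc V$ to a projective Quot scheme. By Rosenlicht's theorem \cite{Ro}, invariant rational functions separate the general orbits in its image. These functions pull back to meromorphic functions on $Z$, which are $C$-invariant. Hence, for general $z$, we have $E^{z+c}\cong E^z$ for general $c\in C$, and therefore for all $c$.

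Thus a general $E_y$ is a homogeneous bundle. By \cite[Theorem 4.17]{Mu}, it is an iterated extension of flat line bundles. So the set of flat $L$ with $\Hom(E_y,L)\neq0$ is finite and non-empty, and we take $\eta=0$.

\medskip

{\bf Step 2:} Replace $Y'$ by a resolution, and let $p:Z\times_{Z_1}Y'\to Y'$ be the projection. Locally on $Y'$ there are line bundles $L_i$ on the total space which represent the tautological section of $\Pic^\eta$. The sheaves $\cc W_i=p_*\cc Hom(E,L_i)$ have positive rank. They glue up to multiplication by invertible functions, and so form a twisted sheaf $\cc W$.

We claim that $\cc W$ acquires a twisted subsheaf of rank one on a cover of $Y'$. After a modification, we may assume that $\cc W$ modulo torsion is locally free. Suppose that its rank exceeds one. Its trace-free endomorphisms form an ordinary vector bundle, and $\dim Y'<\dim Y$. Apply the induction hypothesis to the dual of this bundle. On a smooth cover we obtain a non-zero trace-free map $\phi:\cc W\to\cc W\otimes M'$, with $M'$ a line bundle.

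The eigenvalues of $\phi$ form a subspace of the total space of $M'$ which is finite over the base. On a component of this subspace we have a tautological eigenvalue $\lambda$. Then $\ker(\phi-\lambda)$ is a twisted subsheaf of smaller positive rank. Repeating this procedure proves the claim.

The non-zero local sections of a twisted subsheaf of rank one give maps from the pullback of $E$ to the pullbacks of the $L_i$. On overlaps these maps have the same kernel. The kernels therefore glue to a subsheaf of corank one, defined on a cover of $Z$. \epf

\begin{corollary}\label{generators}
Let $T$ be tame. Every coherent sheaf on $T$ can be obtained by taking kernels, cokernels and extensions, finitely many times, from the sheaves $\rho_*L$, where $\rho:Z\to T$ is a standard map and $L$ is a line bundle on $Z$.
\end{corollary}

\pf Let $\cc A$ be the collection of sheaves so obtained. Assume that it contains all sheaves with support of dimension $<d$. If the kernel and the cokernel of a map have supports of dimension $<d$, then its source lies in $\cc A$ if and only if its target does.

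It suffices to treat a torsion-free sheaf $F$ on an irreducible subvariety $Y$ of dimension $d$. Apply Proposition \ref{rankone} repeatedly, and then Lemma \ref{standard}. We get a standard map $\rho:Z\to Y$ which is a cover, such that $\rho^*F/\mathrm{torsion}$ has a filtration with torsion-free quotients of rank one. Each quotient embeds in its double dual, which is a line bundle.

The higher direct images under $\rho$ have supports of dimension $<d$. Therefore $G=\rho_*(\rho^*F/\mathrm{torsion})$ lies in $\cc A$. The sheaf $F$ embeds in $G$. In the same way, $(G/F)/\mathrm{torsion}$ embeds in some $G'\in\cc A$. The map $F\to\ker(G\to G')$ is an isomorphism at a general point of $Y$, so $F\in\cc A$. \epf

\section{Moduli of tame tori}

\subsection{Admissible groups}

Let $\cc R$ be the complex manifold of all complex structures on $V$. The group $GL(\Lambda)$ acts holomorphically on $\cc R$ and on the universal family of tori over it.

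\begin{definition}
A subgroup $\Gamma\subset GL(\Lambda)$ is {\bf admissible} for $J\in\cc R$ if the following holds.
\begin{description}
\item[(i)] It preserves every subtorus of $T_J$, and acts trivially on every algebraic subquotient.
\item[(ii)] For each standard space $Z=S\times_AP$ of $T_J$, the diffeomorphisms $(x,p)\mapsto(\gamma x,p)$, $\gamma\in\Gamma$, fix every class in $\NS(Z)_\Q$.
\end{description}
\end{definition}

\begin{theorem}\label{general}
Let $T_J$, $T_{J'}$ be tame, and let $\Gamma$ be admissible for both $J$ and $J'$. Assume that the orbits $\Gamma\cdot J$ and $\Gamma\cdot J'$ have the same closure $D\subset\cc R$ in the analytic Zariski topology. Then $\Coh(T_J)$ and $\Coh(T_{J'})$ are tensor equivalent.
\end{theorem}

\pf Let $\cc T\to D$ be the universal family. We construct countably many elementary classes such that each sheaf $\rho_*L$ on $T_J$ is a direct summand of a member of one of them. The same construction applies to $J'$. A direct summand is a kernel, so Corollary \ref{generators} and Theorem \ref{transfer} then finish the proof.

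Any closed analytic $\Gamma$-invariant condition which holds at $J$ holds on all of $D$. In particular, each subtorus $S\subset T_J$ extends to a family of complex subtori $\cc S\subset\cc T$. Each algebraic quotient $A=S/K$ keeps its complex structure in this family.

\medskip

{\bf Step 1: the classes.} Choose a countable algebraically closed field $k\subset\C$ over which all algebraic subquotients of $T_J$ are defined. Consider the following data.
\begin{itemize}
\item A subtorus $S$, an algebraic quotient $A=S/K$, and an integer $N\geq1$.
\item A surjection $f:\cc P\to Q$ of smooth connected projective $k$-varieties, with connected fibres $P_q$, which is smooth over the complement $Q^\circ$ of a normal crossing divisor, and a $k$-morphism $\cc P\to A$.
\item A class $c\in H^2(S\times_A\cc P,\Z)$ whose restriction to each $S\times_AP_q$, $q\in Q^\circ$, has type $(1,1)$ for $J$ and is $\Gamma$-invariant modulo torsion.
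\end{itemize}
There are countably many such data. Write $Z_{s,q}=S_s\times_AP_q$. For $q\in Q^\circ$, let $\cc K_{s,q}$ consist of the direct images, under all maps $(x,p)\mapsto t+Nx$, of all line bundles on $Z_{s,q}$ whose class is $c$ modulo torsion. For $q\notin Q^\circ$, let it be empty. The resulting class $\cc K$ is $\Gamma$-invariant.

\medskip

{\bf Step 2: the class $\cc K$ is elementary.} Consider the map $h:\cc S\times_A\cc P\to D\times Q$. Locally on $D$, choose classes in $H^1(\cc S,\calo)$ which restrict to a basis of each $H^1(K_s,\calo)$. Their products split the derived direct image of $\calo$ on $D\times\cc P$ into shifted copies of $\calo$. Hence $R^2h_*\calo$ is locally a direct sum of pullbacks of the sheaves $R^if_*\calo_{\cc P}$.

Koll\'ar proved that these sheaves are locally free when $f$ is a surjection of projective manifolds which is smooth outside a normal crossing divisor (\cite[Theorem 2.6]{Ko}). So $R^2h_*\calo$ is locally free. Over $D\times Q^\circ$, its fibres are the spaces $H^2(Z_{s,q},\calo)$.

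The class $c$ defines a section of $R^2h_*\calo$. For fixed $q\in Q^\circ$, the zero set of this section in $D$ is analytic and $\Gamma$-invariant, and contains $J$. Thus the section vanishes on $D\times Q^\circ$, and hence identically. By the exponential sequence, $c$ is the class of a line bundle $\cc L$ over a neighbourhood of any given point of $D\times Q$. This includes the points with $q\notin Q^\circ$.

The line bundles on $Z_{s,q}$ whose class is $c$ modulo torsion are the products $\cc L\otimes\alpha\otimes M$, where $\alpha\in\Pic^0(S_s)$ and $M$ is a line bundle on $P_q$ with torsion Chern class. Indeed, $H^1(Z_{s,q},\calo)$ is spanned by classes from $S_s$ and $P_q$, and the torsion of $H^2(Z_{s,q},\Z)$ comes from $P_q$.

These bundles $M$, for all $q\in Q^\circ$, form a bounded algebraic family (\cite{Kl}). So they are the fibres, over a Zariski open subset of some projective scheme $Q_1\to Q$, of a coherent sheaf on $\cc P\times_QQ_1$. Let $\hat{\cc S}$ be the family of dual tori. The triples $(t,\alpha,M)$ are then parametrized by a Zariski open subset of
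\[
(\cc T\times_D\hat{\cc S})\times Q_1,
\]
and this space is proper over $D\times Q$. Lemma \ref{strata} (iv) gives the required catalogue.

\medskip

{\bf Step 3: the classes contain the generators.} Let $\rho:Z=S\times_AP\to T_J$ be a standard map, and $L$ a line bundle on $Z$. In this step, cohomology has rational coefficients and Tate twists are omitted.

The image of a morphism of Hodge structures $H_1(K)\to H^1(P)$ is polarizable. So it is isomorphic to $H^1$ of an algebraic quotient of $K$, and it is the pullback of that $H^1$ under a map from $P$. Hence there is a map $P\to B$, with $B$ a finite product of such quotients, for which the image of $H^1(B)$ contains all these images.

By the Leray filtration, the cokernel of $H^2(S\times B)\to H^2(Z)$ is an extension of
\[
H^1(K)\otimes\big(H^1(P)/\operatorname{im}H^1(A\times B)\big)
\quad\text{by}\quad
H^2(P)/\operatorname{im}H^2(A\times B).
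\]
The Hodge structures $H^i(P)$ are semisimple. So the first space has no non-zero Hodge classes, by the choice of $B$, and the Hodge classes of the second lift to $\NS(P)_\Q$. Therefore $c_1(L)=c'+c''$, where $c'$ comes from $H^2(S\times B)$ and $c''$ comes from $\NS(P)_\Q$.

Choose $m$ such that $m^2c'$ is integral on $S\times B$. Let $P'$ be a component of the pullback of $P$ under multiplication by $m$ on $A\times B$. Then $Z'=S\times_AP'$ is an \'etale cover of $Z$, via $(x,p')\mapsto(mx,p)$. Let $L'$ be the pullback of $L$, and $\rho':Z'\to T_J$ the induced standard map. The sheaf $\rho_*L$ is a direct summand of $\rho'_*L'$. Since $Z'$ is homeomorphic to $K\times P'$, we have
\[
c_1(L')=m^2c'+c_1(M)\quad\text{modulo torsion,}
\]
for some line bundle $M$ on $P'$.

Spread out $P'$, the map $P'\to A\times B$ and the bundle $M$ over a $k$-variety, then compactify and resolve singularities. We obtain $f:\cc P\to Q$ as in Step 1, a map $\cc P\to A\times B$ and a line bundle $\cc M$. The original data are their fibres over a complex point $q_0\in Q^\circ$. Put $c=m^2c'+c_1(\cc M)$.

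The classes $c^{2,0}$ and $\gamma^*c-c$ on the K\"ahler manifold $S\times_A\cc P$ restrict to zero in the complex cohomology of the fibre over $q_0$. For the second class this follows from admissibility. Since $Q^\circ$ is connected, the same holds over every $q\in Q^\circ$. So we have data as in Step 1, and $\rho'_*L'$ lies in the corresponding class. \epf

\subsection{The Hodge group and Ratner's theorem}

\begin{lemma}\label{admissible}
Let $G_0$ be the smallest normal $\Q$-subgroup of $G=\Hg(J)$ containing $\Hg^+(J)$. Then $G_0\cap GL(\Lambda)$ is admissible for $J$.
\end{lemma}

\pf The group $G$ preserves all subtori. Given a projective manifold $P$, let $\tilde G$ be the Hodge group of $\Lambda_\Q\oplus H^*(P,\Q)$. It maps onto $G$. The kernel $G_P$ of its action on $H^*(P)$ is thereby identified with a normal $\Q$-subgroup of $G$. We claim that $G_0\subset G_P$.

Let $X\in\operatorname{Lie}G(\R)$ be nilpotent and commute with $J$. Lift it to $\operatorname{Lie}\tilde G(\R)$, average the lift over the circle defining the Hodge structure, and take the nilpotent part. The result is a nilpotent lift $\tilde X$ which commutes with the circle. On $H^*(P,\R)$ it preserves the polarizations and commutes with the Weil operator. So it is skew-symmetric for a positive definite form. Being nilpotent, it acts there by zero. This proves the claim.

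Taking for $P$ an algebraic subquotient of $T_J$, we obtain condition (i). If $Z=S\times_AP$ is standard, then $H^*(Z,\Q)$ is a quotient of the Hodge structure $H^*(S,\Q)\otimes H^*(P,\Q)$. Hence $\tilde G$ acts on it and fixes its Hodge classes. The diffeomorphism defined by $\gamma\in G_0\cap GL(\Lambda)$ acts through $G_P$. This gives (ii). \epf

We use Ratner's theorem \cite{Ra} in its arithmetic form (\cite[Proposition 3.2]{Sh}; see also \cite{V3}). Let $U\subset GL(V)$ be generated by unipotent one-parameter subgroups. Let $H$ be the smallest $\Q$-subgroup containing $U$, let $H^0$ be the identity component of $H(\R)$, and put $\Gamma=H^0\cap GL(\Lambda)$. Then $\Gamma U$ is dense in $H^0$. Consequently,
\begin{equation}\label{dense}
\text{if $U$ commutes with $J$, then $\Gamma\cdot J$ is dense in $H^0\cdot J$.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{B}:} Take $H=\Hg^+(J)=\Hg^+(J')$. By Lemma \ref{admissible}, the group $\Gamma$ is admissible for $J$ and $J'$. By \eqref{dense}, both orbits are dense in $H^0\cdot J=H^0\cdot J'$. Now apply Theorem \ref{general}. \epf

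\begin{remark}\label{almostall}
Let $H=\Hg^+(J)$ and $g\in H^0$. For a proper $\Q$-subgroup $G'\subset\Hg(J)$, the condition that $g$ conjugates the circle $e^{tJ}$ into $G'$ is real algebraic, and it fails for $g=1$. The same is true for the proper $\Q$-subgroups of $H$ and the unipotent elements which define $H$. There are countably many $\Q$-subgroups. So for almost all $g$, the structure $J'=gJg^{-1}$ has the same groups $\Hg$ and $\Hg^+$ as $J$.

In this case $T_J$ and $T_{J'}$ have the same subtori. On each subquotient, $g$ fixes the Hodge classes and identifies the K\"ahler cones. Hence, if the non-algebraic simple subquotients of $T_J$ satisfy the criterion of Proposition \ref{criterion}, so do those of $T_{J'}$.
\end{remark}

\subsection{Examples}

We prove Corollary \ref{C}.

\medskip

{\bf (i)} Let $T_J$ be simple, of dimension $n\geq3$. We first check that the smallest $\Q$-subgroup containing $SL(n,\C)\subset SL(V)$ is $SL(V)$ (compare \cite{V3}). Under $SL(n,\C)$, the algebra $\mathfrak{sl}(V)$ is the sum of three non-isomorphic irreducible real modules: $\mathfrak{sl}(n,\C)$, $\R J$, and the antilinear maps. The last of these generates $\mathfrak{sl}(V)$. So a proper subalgebra containing $\mathfrak{sl}(n,\C)$ has commutant $\R+\R J$. If such a subalgebra were rational, then $J$ would be proportional to a rational operator, and $T_J$ would contain an elliptic curve.

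By \eqref{dense}, the $SL(\Lambda)$-orbit of $J$ is dense in the set of complex structures which induce the same orientation as $J$. Any two tori can be marked so that their orientations agree. The only standard spaces of $T_J$ are $T_J$ itself and a point. Hence $SL(\Lambda)$ is admissible when $\NS(T_J)=0$, and Theorem \ref{general} applies.

\medskip

{\bf (ii)} The non-algebraic simple subquotients of the product are isogenous to $T$ or $\hat T$. They are generic, so the product is tame. By the proof of Lemma \ref{admissible}, the unipotent elements which define its group $\Hg^+$ are those of $SL(n,\C)$, acting diagonally on $T^a\times\hat T^b$ and trivially on $A$. By the argument in (i), we get $\Hg^+=SL(V)$, acting in the same way. Theorem \ref{B} applies.

\medskip

{\bf (iii)} Write $\Lambda=\Lambda_A\oplus\Lambda_B$ and $\mathfrak u=\Hom_\R(V_B,V_A)$. Then $\mathfrak u$ underlies an irreducible rational Hodge structure. Its part $\mathfrak u_0$ of type $(0,0)$ consists of the complex linear maps, and is non-zero. The extensions of $B$ by $A$ are parametrized by a closed complex submanifold of $\cc R$, isomorphic to the complex vector space $\mathfrak u/\mathfrak u_0$. The group $\Gamma=1+\Hom(\Lambda_B,\Lambda_A)$ acts on it by translations. All these extensions are tame.

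Let $T_J$ be a non-algebraic extension. It does not split up to isogeny, so $\Hg(J)$ is not reductive. The kernel of its map to the Hodge group of $A\times B$ is therefore non-trivial. The Lie algebra of this kernel is a Hodge substructure of $\mathfrak u$, so it equals $\mathfrak u$. Similarly, $\mathfrak u\cap\operatorname{Lie}G_0$ is a Hodge substructure containing $\mathfrak u_0$, so it equals $\mathfrak u$. By Lemma \ref{admissible}, $\Gamma$ is admissible for $J$.

The analytic Zariski closure of any $\Gamma$-orbit is a coset of a closed complex subgroup of $\mathfrak u/\mathfrak u_0$. The preimage of this subgroup in $\mathfrak u$ is closed and contains the lattice $\Hom(\Lambda_B,\Lambda_A)$. Its identity component is thus a rational subspace which contains $\mathfrak u_0$ and has complex image in $\mathfrak u/\mathfrak u_0$. The circle defining the Hodge structure acts on $\mathfrak u/\mathfrak u_0$ by complex scalars. So this subspace is a Hodge substructure, and equals $\mathfrak u$. All orbits therefore have the same closure, and Theorem \ref{general} applies. \epf

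{\small
\begin{thebibliography}{Mer}

\bibitem[BS]{BS} S. Bando, Y.-T. Siu, {\it Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, {\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem[Fr]{Fr} J. Frisch, {\it Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. 4 (1967), 118--138.

\bibitem[Ga]{Ga} P. Gabriel, {\it Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Ka]{Ka} Y. Kawamata, {\it Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem[Ke]{Ke} B. Keller, {\it Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem[Kl]{Kl} S. Kleiman, {\it The Picard scheme}, in: Fundamental Algebraic Geometry, AMS, 2005.

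\bibitem[Ko]{Ko} J. Koll\'ar, {\it Higher direct images of dualizing sheaves II}, Ann. of Math. 124 (1986), 171--202.

\bibitem[Lo]{Lo} S. \L ojasiewicz, {\it Introduction to Complex Analytic Geometry}, Birkh\"auser, 1991.

\bibitem[Ma]{Ma} E. Markman, {\it The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, arXiv:1805.11574.

\bibitem[Me]{Me} S. Meinhardt, {\it Stability conditions on generic complex tori}, arXiv:0708.3053.

\bibitem[Mer]{Mer} S. Merkulov, {\it Strong homotopy algebras of a K\"ahler manifold}, Internat. Math. Res. Notices (1999), 153--164.

\bibitem[Mo]{Mo} R. Moosa, {\it On saturation and the model theory of compact K\"ahler manifolds}, J. Reine Angew. Math. 586 (2005), 1--20.

\bibitem[MP]{MP} R. Moosa, A. Pillay, {\it Model theory and K\"ahler geometry}, arXiv:math/0702468.

\bibitem[Mu]{Mu} S. Mukai, {\it Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

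\bibitem[Ra]{Ra} M. Ratner, {\it Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem[Ro]{Ro} M. Rosenlicht, {\it A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963), 487--489.

\bibitem[Sh]{Sh} N. Shah, {\it Uniformly distributed orbits of certain flows on homogeneous spaces}, Math. Ann. 289 (1991), 315--334.

\bibitem[Ue]{Ue} K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[V1]{V1} M. Verbitsky, {\it Coherent sheaves on general K3 surfaces and tori}, arXiv:math/0205210.

\bibitem[V2]{V2} M. Verbitsky, {\it Coherent sheaves on generic compact tori}, arXiv:math/0310329.

\bibitem[V3]{V3} M. Verbitsky, {\it Ergodic complex structures on hyperk\"ahler manifolds}, arXiv:1306.1498.

\bibitem[Vo]{Vo} C. Voisin, {\it A counterexample to the Hodge conjecture for K\"ahler varieties}, arXiv:math/0112247.

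\end{thebibliography}
}

\end{document}
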